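\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\dai}{\maltese}
\newcommand{\LL}{\mathsf{LL}}
\newcommand{\LLd}{\mathsf{LL}^{\maltese}}
\newcommand{\ax}{\mathsf{ax}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\BB}{\mathcal{B}}
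\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ch}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Linear Realisability over nets: full linear logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We build a realisability model over untyped nets for the whole of linear logic, with exponentials, additives and units, and prove it adequate and complete. A cut-free net realises a propositional sequent exactly when it is a proof net of that sequent, and a realiser with cuts normalises to a cut-free proof. Realisers are not assumed to be typed or to satisfy a correctness criterion. The key is to require that every reduction of an interaction succeed: the daimon then performs the Danos--Regnier test by itself. Completeness extends to universal second-order quantifiers and fails for existential ones.
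\end{abstract}

\section*{Introduction}

Cut elimination makes sense on the nets of linear logic \cite{Gir87} whether or not they come from proofs. A net can fail to be a proof in two ways. In the terminology of Ragot, Seiller and Tortora de Falco \cite{RST25}, it may be \emph{geometrically} incorrect, because of a cycle or a disconnection, or \emph{provably} incorrect, because it is a proof tree whose leaves are not axioms. Linear realisability asks whether such defects can be observed by interaction alone. Two nets are orthogonal when the elimination of a cut between them succeeds, and a formula denotes a set of untyped nets closed under bi-orthogonality. The model is \emph{adequate} if proofs are realisers, and \emph{complete} if realisers are proofs.

Table~\ref{tab:intro} places the main earlier models; see \cite{LPS26} for a recent general account. Oliva's realisers are typed \cite{Oli07}. Ludics \cite{Gir01} is complete, and so are its extensions with exponentials by Basaldella and Faggian \cite{BF11} and by Basaldella and Terui \cite{BT10}. These results concern polarised logics, and designs are trees, so geometrical correctness is given in advance. Interaction graphs \cite{Sei16} allow geometrically incorrect objects and reach the exponentials, but without completeness. Typed game semantics has full completeness theorems, from the multiplicatives \cite{AJ94} to propositional linear logic \cite{Mel05}; there a strategy lives in a game determined by the formula.

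The closest work is \cite{RST25}, which builds on the interactive criteria of B\'echet \cite{Bec98} and Curien \cite{Cur05}; see also \cite{ES22}. It proves completeness, over arbitrary cut-free nets, for unit-free multiplicative linear logic with the daimon. For the logic without daimon it also assumes that the net is the syntactic forest of the sequent, topped by binary daimons. Adequacy for second-order multiplicative linear logic is in \cite{RST23}. To our knowledge, completeness over geometrically incorrect nets has not been obtained beyond the multiplicatives.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|l|}
\hline
Model & Logic & Geometrical incorrectness & Completeness\\
\hline
\cite{Oli07} & first-order $\LL$ & no & yes (typed realisers)\\
\cite{Gir01} & polarised, no exponentials & no & yes\\
\cite{BF11,BT10} & polarised, with exponentials & no & yes\\
\cite{Sei16} & with exponentials & yes & no\\
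\cite{RST25} & multiplicative, no units & yes & cut-free nets\\
this paper & full $\LL$ & yes & all nets\\
\hline
\end{tabular}
\caption{Realisability models of linear logic.}\label{tab:intro}
\end{table}

We obtain it for full linear logic, without the mix rule. Let $\Gamma$ be a propositional sequent, or more generally a second-order sequent without existential quantifiers. Call a net \emph{proof-like} if it is an ordinary untyped proof structure with boxes and jumps. We prove the following (Theorem~\ref{thm:main} and Corollary~\ref{cor:full}).
\begin{itemize}
\item A cut-free proof-like net realises $\Gamma$ in every basis if and only if it is a proof net of $\Gamma$.
\item Any proof-like net that realises $\Gamma$ in every basis normalises to a cut-free proof of $\Gamma$. Hence the sequents with such a realiser are exactly the provable ones.
\item For an arbitrary net, realising $\Gamma$ in every basis is equivalent to passing a finite set of tests.
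\end{itemize}

Three obstacles appear beyond the multiplicatives. First, a box can hide a cycle. Coherence spaces, for instance, detect only the \emph{visible} cycles of a net with exponentials \cite{Pag06}. Second, weakenings and units make connectivity delicate \cite{LW94,DT25}. Third, an opponent of $\wn A$ is duplicated, and its copies must be able to answer differently.

The novelty is a single device that deals with all three. In \cite{RST25} a daimon facing a $\parr$-link splits non-deterministically, and two nets are orthogonal if \emph{some} reduction succeeds. We require that \emph{every} reduction succeed. The choices of the daimon then run through the Danos--Regnier switchings. We also let the daimon choose between opening a box and erasing it, which tests the inside and the outside of the box. The result is that one opponent, the daimon, tests geometrical correctness for all of linear logic (Theorem~\ref{thm:dr}). Universal non-determinism was introduced in ludics by Basaldella and Terui \cite{BT10}, as a primitive, to meet the third obstacle. Here it is definable from the daimon.

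\medskip\noindent\textbf{Outline.}
Section~\ref{sec:nets} defines nets and their cut elimination. Section~\ref{sec:LL} presents linear logic, its proof nets, and a decomposition of correct nets. Section~\ref{sec:types} introduces orthogonality and types, and Section~\ref{sec:adeq} proves adequacy. Section~\ref{sec:tests} studies the daimon as a test and defines the tests of a formula. Section~\ref{sec:compl} proves completeness and shows that existential quantifiers must be excluded. Proofs not given in the text are in the appendices. No earlier theorem is assumed.

\section{Untyped nets}\label{sec:nets}

We present nets in the style of Lafont \cite{Laf95}, where axioms and cuts are wires. We add one piece of structure: every wire lies in a \emph{site}. Sites account both for the jumps of weakenings \cite{Gir96} and for daimons with several conclusions.

\subsection{Links, wires and sites}

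\begin{definition}
A \emph{link} has one \emph{principal port} and a finite sequence of \emph{auxiliary ports}. The links are the following.
\begin{itemize}
\item The links $\otimes,\parr,\cc$ have two auxiliary ports, the links $\oplus_1,\oplus_2,\dd$ have one, and the links $\one,\bot,\ww,\zero,\dai$ have none. These auxiliary ports are called \emph{premises}.
\item The \emph{boxes} $\oc[S]$, $\with[S_1,S_2]$ and $\top_k$ have $k\geq0$ auxiliary ports, called \emph{doors}. Their \emph{contents} $S,S_1,S_2$ are nets with $k+1$ conclusions.
\end{itemize}
A \emph{net} consists of a finite set of links, a finite sequence of \emph{conclusions}, a partition of the set of all ports and conclusions into pairs called \emph{wires}, a finite set of \emph{sites}, and a map placing each wire in a site. The definition is by induction on the nesting of boxes, and nets are taken up to isomorphism.
\end{definition}

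The links, wires and sites of a net are those outside its boxes. A site may be empty. A wire is \emph{private} if it is alone in its site, and a net is \emph{closed} if it has no conclusion. The link $\dai$ is the \emph{daimon}, and $\cc,\dd,\ww$ stand for contraction, dereliction and weakening. We call $\parr$ and $\cc$ \emph{switches}, and we call both $\bot$ and $\ww$ \emph{weakenings}.

An \emph{output} is a principal port or a door. A \emph{cut} is a wire between two outputs; it is \emph{principal} if both are principal ports. A net is \emph{cut-free} if it has no cut at any depth.

\begin{definition}
We write $S\parallel T$ for the disjoint union of two nets. A \emph{merge} $S\bowtie T$ is obtained from $S\parallel T$ by identifying one site of $S$ with one site of $T$.

To \emph{join} two conclusions of a net whose wires lie in different sites, we delete these conclusions, splice the two wires into one, and identify the two sites. If the wires lie in the same site, the join \emph{fails}, and its result is a symbol $\Omega$, which is not a net.
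\end{definition}

Given several pairs of conclusions, draw for each pair an edge between the corresponding sites. Joining all the pairs fails exactly when this multigraph has a cycle, possibly a loop. Otherwise it identifies the sites in each component. So the order of the joins is irrelevant.

\begin{notation}\leavevmode
\begin{itemize}
\item $\ax$ is the net with one site and one wire, between two conclusions.
\item $\dai_k$ and $\ww_k$ consist of $k$ links $\dai$, respectively $\ww$, each wired to a conclusion, and of a single site. Thus $\dai_0=\ww_0$ is one empty site.
\item $\kappa^\circ$ consists of the link $\kappa$, with each port wired to a conclusion by a private wire. The principal port comes first.
\item If $S$ has $k+1$ conclusions, $S[R_1,\dots,R_k]$ is obtained from disjoint nets by joining the first conclusion of $R_j$ to the $(j+1)$-th conclusion of $S$. We put $\kappa(R_1,\dots,R_k)=\kappa^\circ[R_1,\dots,R_k]$.
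\item For a switch $\kappa$, the net $\kappa(R)$ is obtained by joining the last two conclusions of $\kappa^\circ$ to the first two of $R$.
\item To \emph{plug} a net with one conclusion on a conclusion of $S$ is to join these two conclusions. The \emph{interaction} $S::(T_1,\dots,T_n)$ is the closed net obtained by plugging $T_i$ on the $i$-th conclusion of $S$, for all $i$.
\end{itemize}
None of these joins can fail. We leave permutations of conclusions implicit.
\end{notation}

\subsection{Cut elimination}

Table~\ref{tab:red} assigns \emph{right-hand sides} to some unordered pairs of links. A right-hand side is a net with a distinguished site, its \emph{root}, and with one conclusion for each auxiliary port of the two links.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Links & Right-hand side & Root\\
\hline
$\otimes\,/\,\parr$ & $\ax\parallel\ax$, left to left and right to right & either site\\
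$\one\,/\,\bot$ & $\dai_0$ & the only site\\
$\oplus_i\,/\,\with[S_1,S_2]$ & $S_i$ & site of the first conclusion\\
$\zero\,/\,\top_k$ & $\dai_k$ & the only site\\
$\dd\,/\,\oc[S]$ & $S$ & site of the first conclusion\\
$\ww\,/\,\oc[S]$ & $\ww_k$ & the only site\\
$\cc\,/\,\oc[S]$ & $\mathsf{Dup}(S)$ & site of either principal port of $\oc[S]$\\
\hline
$\dai\,/\,\kappa$, for a switch $\kappa$ & $\dai_1\parallel\dai_1$ & either site\\
$\dai\,/\,\oc[S]$ & $\ww_k$ & the only site\\
$\dai\,/\,\kappa$, for any other link $\kappa$ & $\dai_k$ & the only site\\
$\dai\,/\,\kappa$, for a box with content $S$ & $S$, with $\dai_1$ on its first conclusion & site of this daimon\\
\hline
\end{tabular}
\caption{Cut elimination. Here $k$ is the number of auxiliary ports of the second link, and ``either'' gives two right-hand sides. The net $\mathsf{Dup}(S)$ has two copies of $\oc[S]$, whose principal ports stand for the premises of $\cc$. The $j$-th doors of the two copies are wired to the premises of a new $\cc$-link, whose principal port stands for the $j$-th door. All its wires are private. The last row adds one right-hand side for each content: a daimon either \emph{erases} a box or \emph{opens} one of its contents.}\label{tab:red}
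\end{table}

\begin{definition}
A principal cut is a \emph{redex} if its two links appear in Table~\ref{tab:red}, and a \emph{clash} otherwise. To \emph{fire} a redex of $S$ with a right-hand side $\rho$:
\begin{enumerate}
\item delete the cut and its two links, so that their auxiliary ports become conclusions;
\item add $\rho$, and identify its root with the site in which the cut lay;
\item join each new conclusion to the corresponding conclusion of $\rho$.
\end{enumerate}
The result $S'$ is a net or $\Omega$. It is an \emph{outcome} of the redex, and we write $S\to S'$. There is no reduction inside boxes, and $\Omega$ is irreducible.
\end{definition}

Since joins commute, reduction commutes with plugging. For the first seven rows, the choice of a root only decides where the jumps aimed at a cut go once the cut has disappeared.

\begin{definition}
A closed net $N$ \emph{converges} if it has no infinite reduction and its only normal form is $\dai_0$. In that case $|N|$ is the length of its longest reduction, which exists by K\"onig's lemma. The symbol $\Omega$ does not converge.
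\end{definition}

\begin{proposition}\label{prop:conv}
Let $N,N_1,N_2$ be closed nets.
\begin{enumerate}
\item Given any redex of $N$, the net $N$ converges if and only if all outcomes of this redex converge.
\item A merge $N_1\bowtie N_2$ converges if and only if $N_1$ and $N_2$ converge. In that case $|N_i|\leq|N_1\bowtie N_2|$.
\item If $N$ contains a clash, it does not converge.
\end{enumerate}
\end{proposition}

\begin{remark}
A net of \cite{RST25} is a net in our sense: read a daimon with $n$ outputs as $\dai_n$. The multiplicative rules, the rules for a daimon facing $\otimes$ or $\parr$, and the merge come from that paper. Here, however, the other outputs of a daimon facing $\parr$ all go to the same side, a cyclic cut fails at once, and all reductions must succeed. So we change their orthogonality rather than extend it.

We also keep axioms distinct from daimons. As observed in \cite[Section~6]{RST25}, the binary daimon realises $X\parr X^\bot,Y\parr Y^\bot$, which is not provable without mix.
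\end{remark}

\section{Linear logic and proof nets}\label{sec:LL}

Formulas are built from literals $X,X^\bot$ with $\one,\bot,\zero,\top,\otimes,\parr,\oplus,\with,\oc,\wn,\forall X,\exists X$. Negation is defined by the De Morgan laws. A formula or sequent is \emph{universal} if it contains no $\exists$ and no vacuous $\forall$. In particular every propositional sequent is universal. Vacuous quantifiers can be deleted without changing provability or, below, the interpretation.

Figure~\ref{fig:rules} gives the sequent calculi $\LL$ and $\LLd$, and associates a net with each step. When $S\vdash\Gamma$ is derived, we say that $S$ \emph{represents} the underlying proof, and that $S$ is a \emph{proof net} of $\Gamma$. The system $\LL$ is standard second-order linear logic. In $\LLd$ one derives $\dai_n\vdash\Gamma$ for every $\Gamma$ of length $n$.

\begin{figure}[ht]
\small
\begin{gather*}
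\frac{}{\ax\vdash A,A^\bot}\qquad
\frac{S\vdash A,\Gamma\quad T\vdash A^\bot,\Delta}{S\cdot T\vdash\Gamma,\Delta}\qquad
\frac{S\vdash A,\Gamma\quad T\vdash B,\Delta}{\otimes(S,T)\vdash A\otimes B,\Gamma,\Delta}\qquad
\frac{S\vdash A,B,\Gamma}{\parr(S)\vdash A\parr B,\Gamma}\\[6pt]
\frac{}{\one^\circ\vdash\one}\qquad
\frac{S\vdash\Gamma}{\bot^\circ\bowtie S\vdash\bot,\Gamma}\qquad
\frac{S\vdash A_i,\Gamma}{\oplus_i(S)\vdash A_1\oplus A_2,\Gamma}\qquad
\frac{S_1\vdash A_1,\Gamma\quad S_2\vdash A_2,\Gamma}{\with[S_1,S_2]^\circ\vdash A_1\with A_2,\Gamma}\qquad
\frac{}{\top_k^\circ\vdash\top,\Gamma}\\[6pt]
\frac{S\vdash A,\Gamma}{\dd(S)\vdash\wn A,\Gamma}\qquad
\frac{S\vdash\wn A,\wn A,\Gamma}{\cc(S)\vdash\wn A,\Gamma}\qquad
\frac{S\vdash\Gamma}{\ww^\circ\bowtie S\vdash\wn A,\Gamma}\qquad
\frac{S\vdash A,\wn\Gamma}{\oc[S]^\circ\vdash\oc A,\wn\Gamma}\\[6pt]
\frac{S\vdash A,\Gamma}{S\vdash\forall X.A,\Gamma}\ (X\text{ not free in }\Gamma)\qquad
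\frac{S\vdash A[B/X],\Gamma}{S\vdash\exists X.A,\Gamma}\\[10pt]
\frac{}{\dai_0\vdash{}}\qquad
\frac{}{\dai_1\vdash A}\qquad
\frac{}{\zero^\circ\vdash\zero}\qquad
\frac{S\vdash\Gamma\quad T\vdash\Delta}{S\bowtie T\vdash\Gamma,\Delta}
\end{gather*}
\caption{The first four rows, with exchange, define $\LL$. Adding the last row gives $\LLd$. In the cut rule, $S\cdot T$ joins the first conclusions of $S$ and $T$. In the $\top$ rule, $k$ is the length of $\Gamma$. Merges may be made at any sites.}\label{fig:rules}
\end{figure}

\begin{definition}
The \emph{charge} of a site is the number of its wires minus the number of weakenings on these wires. A net is \emph{proof-like} if, at every depth, it has no link $\dai$ or $\zero$ and every site has charge $1$.
\end{definition}

Proof-like nets are the usual untyped proof structures with boxes and jumps: a site gathers one wire and the weakenings that jump to it. The condition involves no formula and no switching.

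\begin{proposition}\label{prop:pl}
Proof nets of $\LL$ are proof-like. Joins and reduction steps that do not fail preserve proof-likeness.
\end{proposition}

\begin{definition}
The multigraph $\GG(S)$ has the links and the sites of $S$ as vertices. Each port gives an edge between its link and the site of its wire. A \emph{switching} deletes one of the two premise edges of every switch. The net $S$ is \emph{correct} if all its switchings are trees.
\end{definition}

This is the condition of Danos and Regnier \cite{DR89}, outside the boxes. A link $\kappa$ is \emph{removable} if its principal port is wired to a conclusion by a private wire and, moreover, $\kappa$ is a switch or all its edges are bridges of $\GG(S)$. If $S$ is correct, then $S=\kappa(R)$ in the first case and $S=\kappa(R_1,\dots,R_k)$ in the second. The nets $R$ and $R_j$ are correct, and they are proof-like if $S$ is. A merge is \emph{proper} if each of its two parts has a wire. A merge is correct if and only if both parts are.

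\begin{proposition}[Decomposition]\label{prop:dec}
Let $S$ be a correct net without principal cuts. One of the following holds.
\begin{enumerate}
\item[(a)] $S=\dai_0$ or $S=\ax$.
\item[(b)] $S$ is a proper merge. If $S$ is proof-like, this merge is $\kappa^\circ\bowtie S'$, with $\kappa$ a weakening and $S'$ proof-like.
\item[(c)] $S$ has a removable link.
\end{enumerate}
If $S$ is cut-free, (c) can be strengthened to: $S$ has a removable link that is not a box, or $S=\kappa^\circ$ for a box $\kappa$.
\end{proposition}

To normalise a net with conclusions one must also reduce inside boxes, and move subnets into boxes as in \cite{Gir87}. We now make this precise.

\begin{definition}
The \emph{packages} are $\ax$, $\dai_1$, and the nets $\oc[S](R_1,\dots,R_k)$ in which the $R_j$ are packages. A package is \emph{ground} if it has only one conclusion. We define the \emph{opening} by $\op(\dai_1)=\dai_1$ and $\op(\oc[S](R_1,\dots,R_k))=S[R_1,\dots,R_k]$.
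\end{definition}

\begin{definition}\label{def:norm}
The relation $S\Downarrow\pi$, read ``$S$ \emph{normalises to} the cut-free proof $\pi$'', is the least one closed under the following clauses.
\begin{enumerate}
\item[(N1)] If $S\to S'$ and $S'\Downarrow\pi$, then $S\Downarrow\pi$.
\item[(N2)] If a rule other than cut builds $S$ from $S_1,\dots,S_m$ and $\pi$ from $\pi_1,\dots,\pi_m$, where $m\geq0$ and $S_i\Downarrow\pi_i$ for all $i$, then $S\Downarrow\pi$.
\item[(N3)] Let $S=\kappa(R_1,\dots,R_k)$, where $\kappa$ is a box and the $R_j$ are packages if $\kappa$ is a $\oc$-box. Let $\kappa'$ be the box of the same kind, with one door for each conclusion of $S$ but the first, and with contents $C[R_1,\dots,R_k]$ for the contents $C$ of $\kappa$. If $\kappa'^{\,\circ}\Downarrow\pi$, then $S\Downarrow\pi$.
\end{enumerate}
\end{definition}

\section{Interaction of nets, orthogonality, and types}\label{sec:types}

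\begin{definition}
Two nets $S,T$ with one conclusion are \emph{orthogonal}, written $S\perp T$, if $S::T$ converges. For a set $G$ of such nets, $G^\bot=\{S\mid S\perp T\text{ for all }T\in G\}$. A \emph{type} is a set $\mathbf A$ such that $\mathbf A=\mathbf A^{\bot\bot}$ and $\dai_1\in\mathbf A\cap\mathbf A^\bot$.
\end{definition}

In the terms of \cite{RST25}, we ask that both $\mathbf A$ and $\mathbf A^\bot$ be approximable. The orthogonal of a type is a type. Put $\cl(G)=(G\cup\{\dai_1\})^{\bot\bot}$. Since $\dai_1\perp\dai_1$, this is a type whenever $G\subseteq\{\dai_1\}^\bot$. We call the elements of $G\cup\{\dai_1\}$ its \emph{generators}.

\begin{lemma}[Packages]\label{lem:pack}
Let $P$ be a ground package.
\begin{enumerate}
\item $\ww^\circ\perp P$.
\item If $U$ has two conclusions, then $\cc(U)\perp P$ if and only if $U::(P,P)$ converges.
\item If $U$ has one conclusion, then $\dd(U)\perp P$ if and only if $U\perp\op(P)$.
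\item $\dai_1\perp P$ if and only if $\dai_1\perp\op(P)$.
\end{enumerate}
\end{lemma}

\begin{definition}
For types $\mathbf A,\mathbf B$ we put
\begin{gather*}
\one=\cl\{\one^\circ\},\qquad \zero=\cl\{\zero^\circ\},\qquad
\mathbf A\otimes\mathbf B=\cl\{\otimes(a,b)\mid a\in\mathbf A,\ b\in\mathbf B\},\\
\mathbf A\oplus\mathbf B=\cl\{\oplus_1(a),\oplus_2(b)\mid a\in\mathbf A,\ b\in\mathbf B\},\qquad
\oc\mathbf A=\cl\{P\text{ a ground package}\mid\op(P)\in\mathbf A\}.
\end{gather*}
\end{definition}

These are types. Indeed, against $\dai_1$ the nets $\one^\circ$ and $\zero^\circ$ reduce to $\dai_0$, the net $\oplus_i(a)$ reduces to $a::\dai_1$, and $\otimes(a,b)$ reduces to a merge of $a::\dai_1$ and $b::\dai_1$. So Proposition~\ref{prop:conv} applies. For $\oc\mathbf A$ use Lemma~\ref{lem:pack}(4). Note that every generator $P$ of $\oc\mathbf A$, including $\dai_1$, is a ground package with $\op(P)\in\mathbf A$.

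\section{Realisability model: adequacy}\label{sec:adeq}

\begin{definition}
A \emph{basis} $\BB$ assigns a type $\sem X_\BB$ to each variable. We interpret $\one,\zero,\otimes,\oplus,\oc$ by the constructions above, and put
\[
\sem{\exists X.A}_\BB=\cl\Big(\bigcup_{\mathbf T\text{ a type}}\sem A_{\BB[X\mapsto\mathbf T]}\Big).
\]
The remaining formulas are interpreted by $\sem{A^\bot}_\BB=\sem A_\BB^\bot$. The elements of $\sem A_\BB^\bot$ are the \emph{opponents} of $A$.

A net $S$ with $n$ conclusions \emph{realises} $\Gamma=A_1,\dots,A_n$ in $\BB$ if $S::(T_1,\dots,T_n)$ converges for all opponents $T_i$ of the $A_i$. We write $S\Vdash\Gamma$ if $S$ realises $\Gamma$ in every basis.
\end{definition}

By induction on $A$ we have $\sem{A[B/X]}_\BB=\sem A_{\BB[X\mapsto\sem B_\BB]}$. Also, $\sem{\forall X.A}_\BB$ is the intersection of the types $\sem A_{\BB[X\mapsto\mathbf T]}$.

\begin{remark}[Density]\label{rem:dens}
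A net $S$ realises $A,\Delta$ if and only if $S[\gamma]\in\sem A_\BB$ for every sequence $\gamma$ of opponents of $\Delta$. If $\sem A_\BB^\bot=\cl(G)$, this says that $S[\gamma]$ is orthogonal to the generators. Working on one conclusion at a time, we may therefore restrict opponents to generators at any conclusions where generators are given.
\end{remark}

\begin{theorem}[Adequacy]\label{thm:adeq}
Every rule of $\LLd$ remains valid when $\vdash$ is replaced by $\Vdash$. In particular, every proof net of $\Gamma$, in $\LL$ or in $\LLd$, realises $\Gamma$ in every basis.
\end{theorem}

\section{The daimon and the tests}\label{sec:tests}

We write $S::\vec\dai$ for $S::(\dai_1,\dots,\dai_1)$.

\begin{theorem}[The daimon performs the Danos--Regnier test]\label{thm:dr}
Let $S$ be a net.
\begin{enumerate}
\item If $S$ has no principal cut and $S::\vec\dai$ converges, then $S$ is correct.
\item If $S$ is cut-free, then $S::\vec\dai$ converges if and only if $S$ and the contents of its boxes, at all depths, are correct.
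\end{enumerate}
\end{theorem}

Each switching determines a way of reducing $S::\vec\dai$. That reduction contracts the switching one link at a time, in the manner of Danos's contractibility \cite{Dan90}.

\begin{example}
The net $\one^\circ\parallel\one^\circ$ fails the test, since it leaves two empty sites. Next take the syntactic tree of the unprovable formula $\bot\otimes(\one\parr\one)$, with $\bot$ in the site of the left $\one$. This net is proof-like. The step $\dai/\otimes$ puts the principal wire of $\parr$ in the site of the left $\one$. The step $\dai/\parr$, with the root on the left, then gives $\Omega$.
\end{example}

It remains to test that a net fits a given sequent. For this we first define a choice between two nets.

\begin{definition}
Let $T_1,T_2$ have one conclusion. Form $\dai_1\bowtie T_i$ at the site of that conclusion. The net $\ch{T_1}{T_2}$ is obtained by plugging $\dai_1$ on the first conclusion of $\with[\dai_1\bowtie T_1,\dai_1\bowtie T_2]^\circ$.
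\end{definition}

The new cut has three outcomes. Erasing the box gives $\dai_1$. Opening the $i$-th content gives $T_i$, after one more step $\dai/\dai$. By Proposition~\ref{prop:conv}(1),
\begin{equation}\label{eq:choice}
U\perp\ch{T_1}{T_2}\quad\text{if and only if}\quad U\perp\dai_1,\ \ U\perp T_1\ \text{ and }\ U\perp T_2,
\end{equation}
and $U::\ch{T_1}{T_2}$ reduces to each of these three interactions in at least one step.

\begin{definition}[Tests]\label{def:tests}
For a universal formula $A$ without free variables, the net $\tau_A$ is defined by induction on the size of $A$:
\[
\begin{array}{lll}
\tau_\one=\bot^\circ, & \tau_{A\otimes B}=\parr(\tau_A\bowtie\tau_B), & \tau_{\wn A}=\oc[\tau_A]^\circ,\\[2pt]
\tau_\bot=\one^\circ, & \tau_{A\parr B}=\otimes(\tau_A,\tau_B), & \tau_{\oc A}=\ch{\dd(\tau_A)}{\dd(\tau_A)},\\[2pt]
\tau_\zero=\top_0^\circ, & \tau_{A\oplus B}=\with[\tau_A,\tau_B]^\circ, & \tau_{\forall X.A}=\ch{\tau_{A[\one/X]}}{\tau_{A[\bot/X]}},\\[2pt]
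\tau_\top=\zero^\circ, & \tau_{A\with B}=\ch{\oplus_1(\tau_A)}{\oplus_2(\tau_B)}. &
\end{array}
\]
The merge is made at the sites of the conclusions. A \emph{valuation} $\theta$ substitutes $\one$ or $\bot$ for each variable. For $\Gamma=A_1,\dots,A_n$ we put $\tau_{\theta\Gamma}=(\tau_{\theta A_1},\dots,\tau_{\theta A_n})$. A net $S$ with $n$ conclusions \emph{passes} $\Gamma$ if $S::\vec\dai$ converges and $S::\tau_{\theta\Gamma}$ converges for every $\theta$.
\end{definition}

Only the free variables of $\Gamma$ matter, so there are finitely many tests.

\begin{proposition}\label{prop:tests}
The net $\tau_A$ is a proof net of $A^\bot$ in $\LLd$. If $\Gamma$ is universal and $S\Vdash\Gamma$, then $S$ passes $\Gamma$.
\end{proposition}

\begin{proof}
Suppose $T_1\vdash C$ and $T_2\vdash C$. Then $\dai_1\bowtie T_i\vdash\one,C$, so the $\with$ rule and a cut with a daimon give $\ch{T_1}{T_2}\vdash C$. The first claim now follows by induction on $A$, using the $\exists$ rule for $\tau_{\forall X.A}$ and the identity $\bot^\circ=\bot^\circ\bowtie\dai_0$.

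For the second claim, take the basis $\BB$ that sends $X$ to $\sem{\theta X}$. By adequacy, $\tau_{\theta A}\in\sem{\theta A}^\bot=\sem A_\BB^\bot$. Finally, $\dai_1$ is an opponent of every formula.
\end{proof}

A link \emph{introduces} a formula if it is the link of its main connective. Thus $\oplus_1,\oplus_2$ introduce $A\oplus B$, and $\dd,\cc,\ww$ introduce $\wn A$. No link introduces a literal.

\begin{lemma}\label{lem:match}
Let $A,B$ be universal formulas.
\begin{enumerate}
\item Assume that $A$ does not begin with $\forall$, and let $\kappa\neq\dai$ be a link. Suppose that for each $\theta$ there is a net $U\perp\tau_{\theta A}$ whose conclusion is wired to the principal port of $\kappa$. Then $\kappa$ introduces $A$.
\item If $\tau_{\theta A}\perp\tau_{\theta B}$ for every $\theta$, then $B=A^\bot$.
\end{enumerate}
\end{lemma}

\section{Completeness}\label{sec:compl}

\begin{theorem}[Completeness]\label{thm:main}
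Let $\Gamma$ be a universal sequent and $S$ any net. Then $S\Vdash\Gamma$ if and only if $S$ passes $\Gamma$. In that case there is a cut-free proof $\pi$ of $\Gamma$ in $\LLd$ such that:
\begin{enumerate}
\item $S\Downarrow\pi$;
\item if $S$ is proof-like, $\pi$ is a proof of $\LL$;
\item if $S$ is cut-free, $S$ represents $\pi$.
\end{enumerate}
\end{theorem}

The proof, in Appendix~\ref{app:main}, is an induction on the length of the interaction with a test. Once $S$ has no redex, the daimon shows that it is correct, so it can be decomposed. The other tests show that the link removed is the one required by $\Gamma$, and the remaining parts pass their own tests. The delicate case is promotion. There the context must be shown to consist of $\wn$-formulas, although the doors of the box may be cut against arbitrary untyped nets.

With adequacy and Proposition~\ref{prop:pl} we obtain the following.

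\begin{corollary}\label{cor:full}
Let $\Gamma$ be a universal sequent, for instance any sequent of propositional linear logic.
\begin{enumerate}
\item A cut-free net $S$ satisfies $S\Vdash\Gamma$ if and only if it is a proof net of $\Gamma$ in $\LLd$.
\item A cut-free proof-like net $S$ satisfies $S\Vdash\Gamma$ if and only if it is a proof net of $\Gamma$ in $\LL$.
\item $\Gamma$ is provable in $\LL$ if and only if $S\Vdash\Gamma$ for some proof-like net $S$, with or without cuts.
\end{enumerate}
\end{corollary}

\begin{remark}
By Proposition~\ref{prop:tests}, a cut-free net that is not a proof net of $A_1,\dots,A_n$ is refuted by an interaction with $\LLd$ proof nets of $A_1^\bot,\dots,A_n^\bot$. This is the counterpart, for full linear logic, of the criteria of \cite{Bec98,Cur05}. Moreover $S\Vdash\Gamma$ is semi-decidable for universal $\Gamma$, although its definition quantifies over all bases.
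\end{remark}

\begin{remark}
Jumps and additive boxes are part of a realiser. For a cut-free proof structure given without jumps, Corollary~\ref{cor:full} says that it comes from a proof of $\Gamma$ exactly when some placement of its jumps realises $\Gamma$. Deciding whether such a placement exists is already NP-complete for the multiplicative units \cite{LW94}.
\end{remark}

The restriction to universal quantifiers is familiar from the realisability semantics of the $\lambda$-calculus \cite{FN09}. It cannot be dropped. The following example is modelled on the commutation of quantifiers with additives that Girard found in ludics \cite{Gir01}.

\begin{proposition}
The proof-like net $\with[\one^\circ,\one^\circ]^\circ$ realises $E=\exists X.(X\with X^\bot)$, which is not provable in $\LL$.
\end{proposition}

\begin{proof}
Read classically, $E$ is false, so it is not provable in $\LL$. The nets $S_1=\with[\one^\circ,\bot^\circ]^\circ$ and $S_2=\with[\bot^\circ,\one^\circ]^\circ$ are proof nets of $E$ in $\LLd$, so they realise $E$. Let $T$ be an opponent of $E$, and consider a maximal reduction of $\with[\one^\circ,\one^\circ]^\circ::T$. The box is untouched until its own cut is fired, and that step uses at most one content. Replacing an unused content by $\bot^\circ$ gives a maximal reduction of $S_1::T$ or of $S_2::T$. Hence the reduction is finite and ends in $\dai_0$.
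\end{proof}

\appendix

\section{Complements to Section~\ref{sec:nets}}

\begin{proof}[Proof of Proposition~\ref{prop:conv}]
(1) The direct implication is immediate. For the converse, note that distinct redexes have no link in common. Fix a right-hand side for each of two redexes. Firing both, in either order, deletes the same four links, adds the same two nets, identifies each root with the site of its cut, and performs the same joins. So the two orders give the same net, or both fail.

Suppose that the outcomes $N_1,\dots,N_m$ of a redex $r$ converge. We argue by induction on $\max_i|N_i|$. Since $N$ is not normal, it suffices to show that each $N'$ with $N\to N'$ converges. We may assume that $N'$ is obtained from another redex $r'$, with a right-hand side $\rho'$. Firing $r'$ with $\rho'$ in $N_i$ gives a convergent net $N_i'$ with $|N_i'|<|N_i|$. By the commutation above, $N'\neq\Omega$, and the $N_i'$ are the outcomes of $r$ in $N'$. So $N'$ converges by induction.

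(2) The merge does not identify two sites of the same $N_i$. Hence a step in $N_i$ fails in the merge if and only if it fails in $N_i$. The reductions of the merge are thus the interleavings of reductions of $N_1$ and $N_2$, up to the first failure, and each reduct other than $\Omega$ is a merge of reducts. Finally, a merge equals $\dai_0$ if and only if both parts do.

(3) No step removes a link of a clash. So every reduct is $\Omega$ or contains the clash.
\end{proof}

From now on we use Proposition~\ref{prop:conv}(1) without mention, and call (2) the \emph{merge property}.

\section{Complements to Section~\ref{sec:LL}}

\begin{proof}[Proof of Proposition~\ref{prop:pl}]
A join turns sites of charges $c,c'$ into one site of charge $c+c'-1$. Merging with $\bot^\circ$ or $\ww^\circ$ changes no charge. The claim on proof nets follows by induction on proofs.

Now fire a redex in a proof-like net. If one of its links is a weakening, deleting the cut and its links leaves charge $1$ in the site of the cut. The right-hand side is then $\dai_0$ or $\ww_k$, whose only site has charge $0$. Otherwise the deletion leaves charge $0$, and the right-hand side is proof-like. In both cases every site has charge $1$ once the root has been identified, and the joins preserve this. No link $\dai$ or $\zero$ is created.
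\end{proof}

The next lemma is a form of the classical splitting lemmas \cite{Gir87,Dan90}; see \cite{DLTV26} for general versions. The relation $\prec$ in its proof is the dependency graph of \cite{JM11}.

\begin{lemma}\label{lem:split}
Let $G$ be a finite directed multigraph without loops. Suppose that some vertices, called switches, have exactly two incoming edges each. Suppose also that deleting one of these two edges at every switch always leaves a tree, when directions are ignored. Then $G$ has a sink that is a switch or all of whose edges are bridges.
\end{lemma}

\begin{proof}
We argue by induction on the number of switches. If there is none, $G$ is a tree and any sink will do. Otherwise we may assume that no sink is a switch.

Fix a switching $T$. For each switch $v$, let $e_v$ be the edge kept and $f_v$ the edge deleted. Let $C_v$ be the unique cycle of $T+f_v$. It contains $e_v$, because $T-e_v+f_v$ is a tree. For distinct switches, write $u\prec v$ if $e_v\in C_u$.

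The relation $\prec$ has no directed cycle. Otherwise, let $I$ be the set of switches on a shortest one, and let $Z$ be the sum modulo $2$ of the $C_u$ for $u\in I$. By minimality, each $e_v$ with $v\in I$ lies on exactly two of these cycles, namely $C_v$ and the cycle of the predecessor of $v$. So $Z$ contains $f_v$ but not $e_v$, for each $v\in I$, and its other edges lie in $T$. Thus $Z$ is a non-empty subgraph with even degrees of the switching that differs from $T$ exactly on $I$. This is impossible in a tree.

Hence there is a switch $v$ such that $e_v$ lies on no $C_u$ with $u\neq v$. Then $e_v$ and $f_v$ are the only edges of $G$ between the two components of $T-e_v$. Let $H$ be the subgraph induced by the component of $v$, in which $v$ no longer counts as a switch. Every switching of $H$ is a tree. Each vertex of $H$ has the same outgoing edges in $H$ as in $G$. So the sinks of $H$ are sinks of $G$; none is a switch, and none is $v$. By induction, $H$ has a sink all of whose edges are bridges of $H$. It has no further edge in $G$. Its edges are bridges of $G$, because the rest of $G$ is attached to $H$ only at $v$.
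\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dec}]
Direct the edge of each principal port from the link to the site, and the edge of each auxiliary port from the site to the link. Delete every site whose only wire goes from a principal port to a conclusion. These sites are leaves, so all switchings remain trees. Let $x$ be a sink given by Lemma~\ref{lem:split}.

If $x$ is a link, its principal edge has been deleted. So $x$ is removable.

If $x$ is a site, none of its wires has an auxiliary port as an end. As there is no principal cut, each of its wires has a conclusion as an end and gives at most one edge. If $x$ has no wire, then $S=\dai_0$ by connectedness. If $x$ has exactly one wire, this wire links two conclusions, since $x$ was not deleted. Then $S=\ax$.

Otherwise choose a wire $e$ of $x$. Let $S_1$ consist of $e$, placed in a copy of $x$, and of the part of $S$ beyond the edge of $e$, if there is such an edge. That edge is a bridge, so $S$ is a proper merge of $S_1$ and the rest. If $S$ is proof-like, $x$ has charge $1$ and at least two wires, so we can choose $e$ to carry a weakening $\kappa$. Then $S_1=\kappa^\circ$, and the rest is proof-like.

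Now let $S$ be cut-free. Direct the edges of doors from the box to the site instead, and delete every site whose only wire goes from an output to a conclusion. A sink that is a site has no premise on its wires, and none of them links two outputs, so it is treated as before. A sink that is a link but not a box is removable. If the sink is a box $\kappa$, all its edges have been deleted, and $S=\kappa^\circ$ by connectedness.
\end{proof}

\section{Complements to Section~\ref{sec:types}}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
All the cuts fired below are private. Thus, when a rule offers two roots, the two outcomes coincide. If $P=\dai_1$, all four claims can be read off Table~\ref{tab:red}. Let $P=\oc[S](R_1,\dots,R_k)$, where the $R_j$ are ground packages. We argue by induction on $P$.

(1) The outcome of $\ww^\circ::P$ is $\ww_k::(R_1,\dots,R_k)$. This is $\dai_0$ or an iterated merge of the nets $\ww^\circ::R_j$, which converge by induction.

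(2) In the outcome of $\cc(U)::P$, the net $U$ faces two copies of the box. Their $j$-th doors are wired to the premises of a $\cc$-link that faces $R_j$. For each $j$, this net has the form $\cc(U_j)::R_j$. Applying the induction hypothesis $k$ times replaces each $\cc$-link and its $R_j$ by two copies of $R_j$, without affecting convergence. The result is $U::(P,P)$.

(3) The outcome of $\dd(U)::P$ is $U::\op(P)$.

(4) The outcomes of $\dai_1::P$ are $\dai_1::\op(P)$ and the convergent net met in (1).
\end{proof}

\section{Complements to Section~\ref{sec:adeq}}

\begin{proof}[Proof of Theorem~\ref{thm:adeq}]
Fix a basis. Let $\gamma,\delta$ be sequences of opponents of the contexts $\Gamma,\Delta$ in Figure~\ref{fig:rules}. We use Remark~\ref{rem:dens} throughout.

\emph{Axiom and cut.} We have $\ax::(T,T')=T::T'$ and $(S\cdot T)::(\gamma,\delta)=S[\gamma]::T[\delta]$. Both are interactions between a type and its orthogonal. Exchange is immediate.

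\emph{The rules for $\one,\zero,\otimes,\oplus_i,\exists$.} Once the opponents of the context are plugged, the net is a generator of the type of the main formula.

\emph{Daimons and merge.} The net $\dai_0$ converges, and $\dai_1$ lies in every type. The merge rule follows from the merge property.

\emph{Weakenings.} The net $\bot^\circ$ is orthogonal to $\one^\circ$ and to $\dai_1$, so it realises $\bot$. By Lemma~\ref{lem:pack}(1), $\ww^\circ$ realises $\wn A$. Conclude by the merge property.

\emph{The rule for $\parr$.} Against $\otimes(a,b)$ and $\gamma$, both outcomes are $S::(a,b,\gamma)$. Against $\dai_1$ and $\gamma$, both are $S::(\dai_1,\dai_1,\gamma)$. These nets converge.

\emph{The rules for $\with$ and $\top$.} Against $\oplus_i(a)$ and $\gamma$, the outcome is $S_i::(a,\gamma)$. Against $\dai_1$ or $\zero^\circ$, each outcome is some $S_i::(\dai_1,\gamma)$ or is $\dai_k::\gamma$. The latter converges because $\dai_k$ realises $\Gamma$, by the rules already treated.

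\emph{Dereliction and contraction.} The generators of $\sem{\wn A}^\bot$ are the ground packages $P$ with $\op(P)\in\sem A^\bot$. Apply Lemma~\ref{lem:pack}(3) and (2).

\emph{Promotion.} We may assume that $\gamma$ consists of generators, hence of ground packages. Then $\oc[S]^\circ[\gamma]$ is a ground package with opening $S[\gamma]\in\sem A$. So it belongs to $\sem{\oc A}$.

\emph{The rule for $\forall$.} The opponents of $\Gamma$ do not depend on the type given to $X$. So $S[\gamma]$ lies in $\sem A_{\BB[X\mapsto\mathbf T]}$ for every $\mathbf T$.
\end{proof}

\section{Complements to Section~\ref{sec:tests}}

\begin{proof}[Proof of Theorem~\ref{thm:dr}]
(1) Fix a switching $\sigma$ of $S$. Call a link \emph{new} if it is one of the plugged daimons or is created later. Reduce $S::\vec\dai$ with the following choices. At a switch, put the root on the premise kept by $\sigma$. At a box, never open.

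We claim that all new links are $\dai$ or $\ww$, and that every principal cut involves a new link. This holds at the start. Assume it holds before a step. By Table~\ref{tab:red}, the step deletes a new link and a link $\kappa$, and puts a new $\dai$ or $\ww$ on each auxiliary port of $\kappa$. So the claim is preserved.

Consider the graph of the current net, switched by $\sigma$. New links are leaves of this graph. The step identifies the sites at the ends of those edges of $\kappa$ that $\sigma$ keeps, and it fails exactly when two of these sites coincide. It cannot fail, since $S::\vec\dai$ converges. So, up to adding and removing leaves, it contracts a subtree, namely the star of $\kappa$. The graph is therefore a tree before the step if and only if it is a tree after it. The reduction ends in $\dai_0$, whose graph is a tree. Hence the switching $\sigma$ of $S$ is a tree.

(2) By (1), each side of the equivalence implies that $S$ is correct. So assume that $S$ is correct. We argue by induction on the total number of links and wires at all depths, using the cut-free form of Proposition~\ref{prop:dec}.

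For $\dai_0$ and $\ax$, both sides hold. For a proper merge, use the merge property. If $S=\kappa(R)$ for a removable switch, both outcomes of the cut on $\kappa$ are $R::\vec\dai$. If $S=\kappa(R_1,\dots,R_k)$ for another removable link that is not a box, the outcome is $\dai_0$ or a merge of the $R_j::\vec\dai$. Finally let $S=\kappa^\circ$ for a box. Erasing $\kappa$ gives $\dai_k::\vec\dai$ or $\ww_k::\vec\dai$, which converge. The other outcomes are the nets $C::\vec\dai$ for the contents $C$. In each case the induction hypothesis concludes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:match}]
Let $C$ be universal, without free variables, and not beginning with $\forall$. Call \emph{probes} of $C$ the two nets offered by the choice $\tau_C$ if $C$ begins with $\with$ or $\oc$, and $\tau_C$ itself otherwise. By \eqref{eq:choice}, a net orthogonal to $\tau_C$ is orthogonal to its probes. The conclusion of a probe is wired to the principal port of a link that introduces $C^\bot$. By Table~\ref{tab:red}, the only links other than $\dai$ that do not clash with this link are those that introduce $C$.

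(1) By Proposition~\ref{prop:conv}(3), $\kappa$ introduces $\theta A$ for every $\theta$. If $A$ were a literal, $\kappa$ would be both $\one$ and $\bot$. So $A$ is not a literal, and $\kappa$ introduces $A$.

(2) We argue by induction on the sum of the sizes. Suppose $A=\forall X.A'$, with $X$ not free in $B$. By \eqref{eq:choice}, the pair $A',B$ satisfies the hypothesis, so $B=A'^\bot$. This is absurd, since $X$ is free in $A'$. By symmetry, neither formula begins with $\forall$.

For every $\theta$, the probes of $\theta A$ and $\theta B$ are orthogonal, so $\theta A$ and $\theta B$ have dual main connectives. If one of $A,B$ is a literal, $\one$ or $\bot$, then so is the other, and $\theta B=(\theta A)^\bot$ for all $\theta$. This forces $B=A^\bot$. The case of $\zero$ and $\top$ is immediate.

In the other cases, fire the cut between the probes. For $A=A_1\otimes A_2$ and $B=B_1\parr B_2$, we get a merge of $\tau_{\theta A_1}::\tau_{\theta B_1}$ and $\tau_{\theta A_2}::\tau_{\theta B_2}$. For the additives, the two probes give these two nets separately. For $A=\oc A_1$ and $B=\wn B_1$, we get $\tau_{\theta A_1}::\tau_{\theta B_1}$. The induction hypothesis applies to the immediate subformulas.
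\end{proof}

\section{Complements to Section~\ref{sec:compl}: proof of Theorem~\ref{thm:main}}\label{app:main}

By Proposition~\ref{prop:tests}, it suffices to prove the following statement.
\begin{quote}
If $S$ passes the universal sequent $\Gamma$, then $S\Vdash\Gamma$, and some cut-free proof $\pi$ of $\Gamma$ satisfies (1), (2) and (3).
\end{quote}
Fix a valuation $\theta_0$. We argue by lexicographic induction on the pair formed by $|S::\tau_{\theta_0\Gamma}|$ and the number of wires of $S$. We call this pair the \emph{measure}.

In several cases $S$ is built by a single rule from nets that pass the premises of that rule with smaller measure. We then say that \emph{the rule applies}. This is enough: $S\Vdash\Gamma$ follows from Theorem~\ref{thm:adeq}, (1) follows from (N2), and (3) holds because the parts of a cut-free net are cut-free. For (2) we check that, when $S$ is proof-like, the rule belongs to $\LL$ and the parts are proof-like.

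We use the first of the following cases whose hypothesis holds.

\step{Case 0: $\Gamma=\forall X.A,\Delta$.} Choose $X$ not free in $\Delta$. For each $\theta$, the net $S::\tau_{\theta\Gamma}$ reduces in at least one step to $S::\tau_{\theta(A,\Delta)}$. So $S$ passes $A,\Delta$ with smaller measure, and the $\forall$ rule applies.

\step{Case 1: $S$ has a redex.} No outcome of this redex is $\Omega$, since $S::\vec\dai$ converges. Every outcome passes $\Gamma$ with smaller measure, so by induction it realises $\Gamma$. Hence $S\Vdash\Gamma$. Any one outcome provides $\pi$, by (N1) and Proposition~\ref{prop:pl}. Claim (3) is void.

\medskip
From now on $S$ has no redex. It has no clash either, since $S::\vec\dai$ converges. By Theorem~\ref{thm:dr}(1), $S$ is correct, so Proposition~\ref{prop:dec} shows that the remaining cases are exhaustive. As no formula of $\Gamma$ begins with $\forall$, Lemma~\ref{lem:match}(1) gives the following fact.
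\begin{quote}
$(\dagger)$ A link other than $\dai$ whose principal port is wired to a conclusion of $S$ introduces the formula of that conclusion.
\end{quote}

\step{Case 2: $S=\dai_0$ or $S=\ax$.} The net $\dai_0$ is not proof-like, and it proves the empty sequent. If $S=\ax$, then $\Gamma=A,A^\bot$ by Lemma~\ref{lem:match}(2).

\step{Case 3: either $S$ is not proof-like and is a proper merge, or $S$ is proof-like and $S=\kappa^\circ\bowtie S'$ for a weakening $\kappa$.} Each interaction of $S$ with a test is a merge of interactions of the two parts. By the merge property, each part passes its share of $\Gamma$. The first component of the measure does not increase, and the second decreases. In the first alternative the merge rule applies. In the second, $S'$ is proof-like, and by $(\dagger)$ the rule for $\bot$ or for $\ww$ applies.

\step{Case 4: $S$ has a removable link $\kappa$ that is not a box.} Write $\Gamma=A,\Delta$, where $A$ is the formula under $\kappa$.

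If $\kappa$ has no premise, then $S=\kappa^\circ$. By $(\dagger)$, $S$ is a proof net of $A$ in $\LLd$; for a weakening, use $\kappa^\circ=\kappa^\circ\bowtie\dai_0$. If $S$ is proof-like, then $\kappa=\one$ and the proof is in $\LL$.

Otherwise $\kappa$ introduces $A$. Fire the cut on $\kappa$ in $S::\tau_{\theta\Gamma}$; this cut is private. Writing $\tau$ for the tests of the context, we obtain:
\[
\begin{array}{lll}
S & A & \text{outcome}\\ \hline
\otimes(R_1,R_2) & B\otimes C & \text{a merge of }R_1::(\tau_{\theta B},\tau)\text{ and }R_2::(\tau_{\theta C},\tau)\\
\parr(R) & B\parr C & R::(\tau_{\theta B},\tau_{\theta C},\tau)\\
\oplus_i(R) & B_1\oplus B_2 & R::(\tau_{\theta B_i},\tau)\\
\dd(R) & \wn B & R::(\tau_{\theta B},\tau)\\
\cc(R) & \wn B & R::(\tau_{\theta\wn B},\tau_{\theta\wn B},\tau)
\end{array}
\]
In the first row each $R_j$ receives the tests of its own conclusions. The same table holds for $S::\vec\dai$, with daimons in place of all tests. So the parts pass the premises of the rule for $\kappa$ with smaller measure. They are proof-like if $S$ is, and the rule applies.

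\medskip
In the last two cases $S=\kappa(R_1,\dots,R_k)$ for a removable box $\kappa$. If $S$ is cut-free, Proposition~\ref{prop:dec} shows that $S=\kappa^\circ$, since Cases 2 to 4 do not hold. Then every $R_j$ is $\ax$, and $C[R_1,\dots,R_k]=C$ for each content $C$. So (3) will follow from the induction hypothesis for the contents. In general, the nets $C[R_1,\dots,R_k]$ are proof-like if $S$ is, which will give (2).

\step{Case 5: $\kappa$ is $\with[C_1,C_2]$ or $\top_k$.} By $(\dagger)$, $\Gamma=A,\Delta$ with $A=A_1\with A_2$ or $A=\top$, respectively. Let $\Delta_j$ be the part of $\Delta$ carried by $R_j$.

For the $\with$-box, put $S_i=C_i[R_1,\dots,R_k]$. Choosing $\oplus_i$ in $\tau_{\theta A}$ and firing the cut on $\kappa$ reduces $S::\tau_{\theta\Gamma}$ to $S_i::\tau_{\theta(A_i,\Delta)}$. Opening $C_i$ reduces $S::\vec\dai$ to $S_i::\vec\dai$. So $S_i$ passes $A_i,\Delta$ with smaller measure. By induction, $S_i\Vdash A_i,\Delta$ and $S_i\Downarrow\pi_i$ for suitable $\pi_i$. Let $\pi$ be obtained from $\pi_1,\pi_2$ by the $\with$ rule. For the $\top$-box, let $\pi$ be the $\top$ rule. In both cases $S\Downarrow\pi$ by (N2) and (N3).

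It remains to prove $S\Vdash\Gamma$. Let $R_j^\dai$ be $R_j$ with $\dai_1$ plugged on its first conclusion. The test $\tau_{\theta A}$ either reduces to $\dai_1$ or is $\zero^\circ$, so it can erase $\kappa$. Erasing $\kappa$ reduces $S::\tau_{\theta\Gamma}$ to a merge of the nets $R_j^\dai::\tau_{\theta\Delta_j}$, or to $\dai_0$ if $k=0$. The same holds for $S::\vec\dai$. So $R_j^\dai$ passes $\Delta_j$ with smaller measure, and $R_j^\dai\Vdash\Delta_j$ by induction.

Now fix a basis, opponents $\delta$ of $\Delta$, and a generator $T$ of $\sem A^\bot$. Fire the cut on $\kappa$ in $S::(T,\delta)$. Each outcome has one of three forms: $S_i::(a,\delta)$ for an opponent $a$ of $A_i$; a merge of interactions of the $R_j^\dai$ with opponents of $\Delta_j$; or $\dai_0$. All of these converge. Hence $S\Vdash\Gamma$ by Remark~\ref{rem:dens}.

\step{Case 6: $\kappa=\oc[C]$, and no earlier case holds.} By $(\dagger)$, $\Gamma=\oc A,\Delta$. We first show that $S$ is a package and that $\Delta$ consists of $\wn$-formulas.

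Call a \emph{piece} a net $R$, with a set of \emph{marked} conclusions, such that:
\begin{enumerate}
\item[(P1)] $R$ is correct, has no principal cut, and is proof-like if $S$ is;
\item[(P2)] $S$ is obtained by joining each marked conclusion of $R$ to a conclusion of another net, these nets being pairwise disjoint; so the unmarked conclusions of $R$ are conclusions of $S$ and carry formulas of $\Gamma$;
\item[(P3)] for every $\theta$, the following closed net $R^\theta$ converges: plug $\ww^\circ$ on each marked conclusion, and $\tau_{\theta B}$ on each unmarked conclusion with formula $B$.
\end{enumerate}
With no marks, $S$ itself is a piece.

Suppose that a piece $R$ has a removable $\oc$-box $\lambda$, and write $R=\lambda(Q_1,\dots,Q_m)$. Mark the first conclusion of each $Q_l$, and keep the marks that it inherits from $R$. Then
\begin{quote}
$(\ddagger)$ each $Q_l$ is a piece.
\end{quote}
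Indeed, (P1) and (P2) are clear. In $R^\theta$, the box $\lambda$ faces either $\ww^\circ$ or, by $(\dagger)$, the test of a $\oc$-formula, which reduces to $\dai_1$. Both can erase $\lambda$ and put $\ww_m$ on its doors. This reduces $R^\theta$ to a merge of the $Q_l^\theta$, and (P3) follows from the merge property.

\medskip\noindent\emph{Claim.} A piece $R$ with at least one mark has exactly one. It is a package whose first conclusion is the marked one, and its other conclusions carry $\wn$-formulas.

\medskip
We prove the claim by induction on the number of links of $R$, following the alternatives of Proposition~\ref{prop:dec}.

(a) As $R$ has a conclusion, $R=\ax$. If both conclusions were marked, $R^\theta$ would contain the clash $\ww/\ww$. So one of them is unmarked, with formula $B$, and $\ww^\circ\perp\tau_{\theta B}$ for all $\theta$. By Lemma~\ref{lem:match}(1), $B$ is a $\wn$-formula.

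(b) This alternative is impossible. If $S$ is not proof-like, (P2) makes $S$ a proper merge, so Case 3 would hold. If $S$ is proof-like, then $R=\lambda^\circ\bowtie R'$ for a weakening $\lambda$. Its conclusion is unmarked, because $\lambda$ would clash with $\ww$. So $S=\lambda^\circ\bowtie S'$ by (P2), and again Case 3 would hold.

(c) Let $\lambda$ be a removable link of $R$. Suppose first that its conclusion is unmarked. By (P2), $\GG(S)$ arises from $\GG(R)$ by attaching disjoint graphs, each at one site. None is attached at the site of the private principal wire of $\lambda$. So $\lambda$ is removable in $S$, and it is a $\oc$-box, because Cases 4 and 5 do not hold. Suppose next that its conclusion is marked. Then $\lambda$ does not clash with $\ww$, so it is a daimon or a $\oc$-box. If it is a daimon, $R=\dai_1$ and the claim holds.

Thus we may assume $R=\lambda(Q_1,\dots,Q_m)$ for a $\oc$-box $\lambda$. By $(\ddagger)$ and the induction hypothesis, each $Q_l$ has exactly one mark, so it inherits none from $R$. Since $R$ has a mark, its only marked conclusion is that of $\lambda$. The $Q_l$ are packages whose other conclusions carry $\wn$-formulas, so the same is true of $R$. This proves the claim.

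\medskip
Apply $(\ddagger)$ to $S=\kappa(R_1,\dots,R_k)$, and then apply the claim to each $R_j$. It follows that the $R_j$ are packages and that $\Delta$ consists of $\wn$-formulas.

Put $S'=\op(S)=C[R_1,\dots,R_k]$. Choosing $\dd$ in the test of $\oc A$ and firing the cut on $\kappa$ reduces $S::\tau_{\theta\Gamma}$ to $S'::\tau_{\theta(A,\Delta)}$. Opening $\kappa$ reduces $S::\vec\dai$ to $S'::\vec\dai$. So $S'$ passes $A,\Delta$ with smaller measure. By induction, $S'\Vdash A,\Delta$ and $S'\Downarrow\pi'$ for a suitable $\pi'$. Let $\pi$ be obtained from $\pi'$ by promotion. Then $S\Downarrow\pi$ by (N2) and (N3).

Finally, fix a basis and a sequence $\delta$ of generators of the opponents of $\Delta$. These are ground packages. So $S[\delta]$ is a ground package, and its opening $S'[\delta]$ lies in $\sem A$. Hence $S[\delta]\in\sem{\oc A}$, and $S\Vdash\Gamma$ by Remark~\ref{rem:dens}. This completes the proof of Theorem~\ref{thm:main}. \qed

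\end{document}
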